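\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\otil}{\tilde{O}}

\title{A Short Proof of the Bernstein--Wein Bound for Directed Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\eps)$-\emph{hopset} of a weighted directed graph is a set of extra edges that changes no distance, and after whose addition every distance is approximated within a factor $1+\eps$ by a path with at most $\beta$ edges. Bernstein and Wein [SODA 2023] proved that there are hopsets of size $\otil(n^2/(\eps^2\beta^3))$ for $\beta\le n^{1/3}$ and $\otil(n^{3/2}/(\eps^2\beta^{3/2}))$ for $\beta>n^{1/3}$. This matches the bound of Kogan and Parter [SODA 2022] for shortcut sets. Their proof is intricate, and the simpler route through DAG projections loses a factor $n^{o(1)}$.

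We give a short, self-contained proof of the full theorem, with the same dependence on $\eps$ and fewer logarithmic factors. The backward shortcutting subroutine of Bernstein and Wein is replaced by folklore sampling on intervals, which causes no error. Their hierarchical sampling is replaced by one uniform sample, analyzed with the Cauchy--Schwarz inequality. The approximate path that we find leaves a shortest path only once.
\end{abstract}

\section{Introduction}

Many algorithms for directed shortest paths become faster when the paths they look for have few edges. One can force this situation by adding edges to the graph. The resulting objects are called \emph{shortcut sets} \cite{Tho92} when only reachability matters, and \emph{hopsets} \cite{Coh00} when distances matter.

\begin{definition}[Hopset]
Let $G=(V,E)$ be a directed graph with positive edge weights. A set $H$ of weighted edges on $V$ is a \emph{$(\beta,\eps)$-hopset} if {\bf (1)} $G$ and $G\cup H$ have the same distances, and {\bf (2)} whenever $s$ reaches $t$, the graph $G\cup H$ has an $st$-path with at most $\beta$ edges (\emph{hops}) and length at most $(1+\eps)\dist_G(s,t)$.
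\end{definition}

A \emph{$\beta$-shortcut set} is defined in the same way, except that (1) asks only for the same reachability relation and (2) ignores length.

\paragraph{Motivation.}
The basic question is how small $H$ can be for a given $\beta$. The best known answers for shortcut sets and for hopsets agree up to logarithmic factors. But the bound for shortcut sets has a one-page proof, while the bound for hopsets has required a long one. Our aim is a proof for hopsets that is close in length and in spirit to the one for shortcut sets.

\subsection{Previous work}

The folklore construction, attributed to Ullman and Yannakakis \cite{UY91}, joins all pairs in a random set of vertices. It gives an exact hopset ($\eps=0$) of size $\otil(n^2/\beta^2)$, so near-linear size corresponds to $\beta=\sqrt n$. Bodwin and Hoppenworth \cite{BH23} showed that this value of $\beta$ is essentially optimal for exact hopsets. Kogan and Parter \cite{KP22} obtained near-linear size with $\beta=n^{1/3}$ for shortcut sets, and with $\beta=n^{2/5}$ for $(\beta,\eps)$-hopsets. Bernstein and Wein \cite{BW23} then showed that hopsets achieve the whole tradeoff of \cite{KP22} for shortcut sets. This is the theorem we reprove.

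Simple proofs are known in nearby settings. For DAGs there is a simple hopset construction, implicit in \cite{KP22} and written out by Bals, Dadush, Hoppenworth, Nazari and Rao \cite{BDHNR26}. Haeupler, Jiang and Saranurak \cite{HJS26} transfer it to general graphs by their \emph{DAG projections}, which are built recursively from directed low-diameter decompositions. The transfer loses a factor $n^{o(1)}$ in the size, and is stated for polynomial weights and $\eps\ge 1/\mathrm{polylog}(n)$, so it does not recover the theorem of \cite{BW23}. Bals et al.\ \cite{BBBDFN25} match the bound for shortcut sets with a greedy algorithm, and leave the case of approximate hopsets open.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph with $n$ vertices and integer edge weights in $[1,W]$. For every $\eps\in(0,1)$ and $\beta\ge 12$, $G$ has a $(\beta,\eps)$-hopset $H$ with
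\[
|H|=
\begin{dcases}
O\Big(\frac{n^2\log^3 n\,\log(nW)}{\eps^2\beta^3}\Big) & \text{if } \beta\le n^{1/3},\\[0.6em]
O\Big(\frac{n^{3/2}\log^4 n\,\log(nW)}{\eps^2\beta^{3/2}}\Big) & \text{if } \beta> n^{1/3}.
\end{dcases}
\]
\end{theorem}

The main theorem of \cite{BW23} is this statement for $\beta\ge 20\log n$, with the larger factor $\log^7 n\log^2(nW)$ in both cases. It therefore follows from Theorem~\ref{thm:main}. Our proof relies on no outside result beyond elementary probability.

\paragraph{Techniques.}
Several ingredients are borrowed. From \cite{KP22} we take the packing of disjoint paths in the transitive closure, the edges from a vertex to such a path, and the reduction of large $\beta$ to small $\beta$. We use one packing per distance scale, as in \cite{BDHNR26}. From \cite{BW23} we take the canonical paths called roads and the use of dyadic intervals. We also take their key insight: when a road meets a packed path repeatedly, the vertices of that path between the meetings can stand in for vertices of the road.

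Two steps are, to our knowledge, new. One is Lemma~\ref{lem:thin}, which runs the folklore construction on many sets at once and bounds how often a road meets each of them. The other is a counting argument that treats the two ends of a road symmetrically. Together they replace the backward shortcutting subroutine, the sampling hierarchy, and the phase-by-phase path construction of \cite{BW23}.

\subsection{Notation}

We assume $n\ge2$ and write $\dist$ for $\dist_G$. The \emph{weighted transitive closure} $G^*$ has an edge $(u,v)$ of weight $\dist(u,v)$ whenever $u\ne v$ and $u$ reaches $v$. All edges that we add come from $G^*$, so they change no distance. Deleting loops, duplicate edges, and edges heavier than the distance between their ends, we may assume $G\subseteq G^*$. We use the following standard fact.

\begin{fact}\label{fact:hit}
Consider at most $n^2$ subsets of a finite set $Z$, each of size at least $m>0$. Sample each element of $Z$ independently with probability $\min\{1,4\ln n/m\}$. With probability at least $1/4$, the sample meets every subset and has at most $8|Z|\ln n/m$ elements.
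\end{fact}
\begin{proof}
Some subset is missed with probability at most $n^2\cdot n^{-4}\le1/4$. By Markov's inequality, the size bound fails with probability at most $1/2$.
\end{proof}

\section{Technical Overview}

In this section we treat $\eps$ as a constant, ignore logarithms, and take $\beta\le n^{1/3}$.

\paragraph{The Obstacle.}
Kogan and Parter cover most vertices of every shortest path with at most $n/\beta$ disjoint short paths of $G^*$, which we call \emph{chains}. Let $R$ be a shortest $st$-path with as few hops as possible. A constant number of edges from a vertex near the start of $R$ to a chain that meets $R$ near its end lets us skip the middle of $R$. In a DAG, one can add edges so that $R$ meets each chain $O(1)$ times. Then there are $\beta$ suitable vertices and $\beta$ suitable chains. Hence $\beta^2$ of the $n^2/\beta$ vertex-chain pairs work, and a sample of $n^2/\beta^3$ pairs suffices. In a general graph, $R$ can run against the direction of a chain and meet it many times. There may then be far fewer than $\beta$ suitable chains.

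\paragraph{Step 1: Many Meetings Force a Long Span.}
We apply the folklore construction to every dyadic interval of every chain, which costs $\otil(n)$ edges. Afterwards $R$ meets any $\ell$ consecutive vertices of a chain only $O(\sqrt\ell)$ times, in whichever order it visits them. So $m$ meetings are spread over $\Omega(m^2)$ vertices of the chain, which we call their \emph{span}. If the meetings are close together in distance, then each vertex of the span can be reached from $R$, and can return to $R$, at small cost. It is as good as a vertex of $R$.

\paragraph{Step 2: Jumping in Both Directions.}
Suppose that the first $\beta$ vertices of $R$ meet $g_A$ chains, and that their spans form a set $U_A$. Step 1 and Cauchy--Schwarz give $g_A|U_A|=\Omega(\beta^2)$. The last $\beta$ vertices likewise give $g_B|U_B|=\Omega(\beta^2)$. What we need is a vertex at one end and a chain at the \emph{other} end. But
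\[
\big(|U_A|\,g_B\big)\cdot\big(g_A\,|U_B|\big)=\Omega(\beta^4),
\]
so one of the two factors is $\Omega(\beta^2)$. If we add edges both from vertices to chains and from chains to vertices, then $\Omega(\beta^2)$ pairs work, just as in a DAG.

\paragraph{Remaining Details.}
To keep meetings close together, we cut $R$ into $O(1/\eps)$ layers by distance and count the meetings in each layer separately. Accordingly, we sample triples consisting of a vertex, a chain and a distance.

\section{Proof of Theorem~\ref{thm:main}}

The main work is to handle one distance scale with additive error.

\begin{lemma}[One Scale]\label{lem:scale}
Let $b\ge1$ and $K\ge2$ be integers and let $r>0$. There is a set $H$ of
$O(n\log^3 n+K^2n^2\log n/b^3)$ edges of $G^*$ such that, whenever $\dist(s,t)<Kr$, the graph $G\cup H$ has an $st$-path with at most $4b$ hops and length at most $\dist(s,t)+5r$.
\end{lemma}

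To deduce the first case of the theorem, let $\beta\ge4$, $b=\lfloor\beta/4\rfloor$ and $K=\lceil10/\eps\rceil$. Take the union of the sets given by Lemma~\ref{lem:scale} for $r=\eps D/5$, over all powers of two $D$ with $1\le D\le nW$. If $D\le\dist(s,t)<2D$, then $\dist(s,t)<Kr$ and the error $5r$ is at most $\eps\dist(s,t)$. So for every $\beta\ge4$ there is a $(\beta,\eps)$-hopset of size
\begin{equation}\label{eq:size}
O\Big(\Big(n\log^3 n+\frac{n^2\log n}{\eps^2\beta^3}\Big)\log(nW)\Big).
\end{equation}
When $\beta\le n^{1/3}$ we have $n\le n^2/\beta^3$, and the first case follows. We derive the second case from \eqref{eq:size} in Section~\ref{sec:large}.

\subsection{Hopset Construction}

We now build the set $H$ of Lemma~\ref{lem:scale}.

\subsubsection{Construction Part 1: Chains}

Let $h=\lceil b/K\rceil$, so that $K(h-1)<b$.

\begin{definition}[Chains]
Fix a maximal collection $\mathcal P$ of vertex-disjoint shortest paths in $G^*$, each with exactly $h$ vertices and length at most $r$. Its members are the \emph{chains}. A vertex is \emph{covered} if it lies on a chain.
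\end{definition}

There are at most $n/h\le nK/b$ chains. We add all of their edges to $H$.

\subsubsection{Construction Part 2: Interval Edges and Jump Edges}

\begin{definition}[Road]
Fix an ordering of $V$, and let $G\subseteq G'\subseteq G^*$. If $u$ reaches $v$, consider the shortest $uv$-paths in $G'$ that have the fewest hops. The \emph{road} from $u$ to $v$ in $G'$ is the one whose vertex sequence is lexicographically first.
\end{definition}

The graph $G'$ has at most $n^2$ roads, counting single vertices. A subpath of a road is a road, since replacing it by a better subpath would improve the whole path. Also, a road of $G'$ remains a road if we delete edges of $G'\setminus G$ that it does not use.

\paragraph{Interval Edges.}
We prove the following lemma in Section~\ref{sec:thin}.

\begin{lemma}[Thinning Subroutine]\label{lem:thin}
Let $\mathcal I$ be a family of at most $n^2$ nonempty vertex sets. There is a set $F$ of $O(\log^2 n\cdot\sum_{I\in\mathcal I}|I|)$ edges of $G^*$ such that every road of $G\cup F$ contains at most $4\sqrt{|I|}$ vertices of each $I\in\mathcal I$.
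\end{lemma}

For each power of two $w$ with $1\le w\le h$, cut every chain into consecutive intervals of $w$ vertices, the last of which may be shorter. Let $\mathcal I$ be the family of all these intervals. An interval is determined by its two ends, so $|\mathcal I|\le n^2$. We add to $H$ the set $F$ given by Lemma~\ref{lem:thin}.

\begin{observation}\label{obs:sqrt}
Any $\ell$ consecutive vertices of a chain include at most $12\sqrt\ell$ vertices of any road of $G\cup F$.
\end{observation}
\begin{proof}
Take the power of two $w$ with $w\le\ell<2w$. The $\ell$ vertices meet at most three of the intervals defined for $w$, and the road has at most $4\sqrt w$ vertices in each.
\end{proof}

\paragraph{Jump Edges.}
A \emph{triple} $(u,P,k)$ consists of a vertex $u$, a chain $P$, and an integer $k$ with $2\le k\le K+1$. It has two \emph{jump edges}:
\begin{itemize}
\item the edge $(u,z)$, where $z$ is the first vertex of $P$ with $\dist(u,z)\le kr$;
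\item the edge $(z',u)$, where $z'$ is the last vertex of $P$ with $\dist(z',u)\le kr$.
\end{itemize}
An edge is omitted if the vertex $z$ or $z'$ does not exist or equals $u$. Let $m=b^2/288$. With $\mathcal P$ and $F$ fixed, we sample the triples as in Fact~\ref{fact:hit}, and add the jump edges of the sampled triples to $H$. This completes the construction.

\subsection{Proof of Lemma~\ref{lem:scale} using Thinning as a Black Box}

Call a pair $(s,t)$ \emph{long} if $\dist(s,t)<Kr$ and its road in $G\cup F$ has more than $4b$ hops. Only long pairs need attention. A triple is \emph{useful} for $(s,t)$ if its jump edges, together with $G\cup F$ and the chain edges, contain an $st$-path with at most $4b$ hops and length at most $\dist(s,t)+5r$. We will show that
\begin{equation}\label{eq:goal}
\text{every long pair has at least $m$ useful triples.}
\end{equation}
Usefulness does not depend on which triples are sampled. So, by Fact~\ref{fact:hit}, we can fix a sample that contains a useful triple for every long pair and obeys the size bound stated there.

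\subsubsection{Hopset Size Analysis}

There are at most $n$ chain edges. Each vertex lies in $O(\log n)$ intervals, so $|F|=O(n\log^3 n)$. There are at most $n\cdot(nK/b)\cdot K$ triples, so the sample contributes $O(K^2n^2\log n/b^3)$ jump edges. This is the size claimed in Lemma~\ref{lem:scale}, and it remains to prove \eqref{eq:goal}.

\subsubsection{Layers, Groups and Spans}

Fix a long pair $(s,t)$, and let $R$ be its road in $G\cup F$. For $0\le i<K$, the \emph{layer} $L_i$ consists of the vertices $x$ of $R$ with $ir\le\dist(s,x)<(i+1)r$. The layers partition $R$. If $x\in L_i$ precedes $y\in L_j$ on $R$, then $\dist(x,y)=\dist(s,y)-\dist(s,x)$. Hence $i\le j$ and
\begin{equation}\label{eq:layer}
(j-i-1)r<\dist(x,y)<(j-i+1)r.
\end{equation}

\begin{claim}\label{cl:uncovered}
Fewer than $b$ vertices of $R$ are uncovered.
\end{claim}
\begin{proof}
Any $h$ uncovered vertices of one layer, taken in their order on $R$, would form a shortest path in $G^*$ of length less than $r$. This contradicts the maximality of $\mathcal P$. So at most $K(h-1)<b$ vertices are uncovered.
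\end{proof}

Let $A$ consist of the first $b$ covered vertices of $R$, and $B$ of the last $b$. Since $R$ has more than $3b$ covered vertices, all of $A$ precedes all of $B$.

\begin{definition}[Groups and Spans]
An \emph{$A$-group} is a nonempty set of the form $A\cap L_i\cap P$, where $P$ is a chain. Its \emph{span} is the smallest subpath of $P$ that contains it; thus both ends of the span belong to the group. Let $g_A$ be the number of $A$-groups, and let $U_A$ be the set of vertices in their spans. Define \emph{$B$-groups}, $g_B$ and $U_B$ in the same way.
\end{definition}

\begin{claim}\label{cl:product}
$g_A|U_A|\ge m$ and $g_B|U_B|\ge m$.
\end{claim}
\begin{proof}
We give the proof for $A$; the proof for $B$ is identical. Suppose a vertex $u$ lies in the spans of two $A$-groups. Both are on the chain through $u$, so they lie in different layers, say $L_i$ and $L_j$ with $i<j$. Let $x\in L_i$ be the first vertex of the first span, and let $y\in L_j$ be the last vertex of the second. The chain leads from $x$ through $u$ to $y$, so $\dist(x,y)\le r$, and \eqref{eq:layer} gives $j=i+1$. Therefore no vertex lies in the spans of three $A$-groups.

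Let the spans have $\ell_1,\dots,\ell_{g_A}$ vertices, so that $\sum_p\ell_p\le2|U_A|$. The $A$-groups partition $A$. By Observation~\ref{obs:sqrt} and Cauchy--Schwarz,
\[
b\;\le\;12\sum_p\sqrt{\ell_p}\;\le\;12\sqrt{2g_A|U_A|}.
\]
Squaring gives $g_A|U_A|\ge b^2/288=m$.
\end{proof}

\subsubsection{Constructing the Path}

Our path follows $R$ from $s$ to a vertex $x\in A$, takes a \emph{bypass} to a vertex $y\in B$, and follows $R$ from $y$ to $t$.

\begin{claim}\label{cl:useful}
Let $X\subseteq L_i$ be an $A$-group and $Y\subseteq L_j$ a $B$-group, and let $k=j-i+2$.
\begin{enumerate}
\item[(a)] If $u$ is in the span of $X$ and $P$ is the chain of $Y$, then $(u,P,k)$ is useful.
\item[(b)] If $u$ is in the span of $Y$ and $P$ is the chain of $X$, then $(u,P,k)$ is useful.
\end{enumerate}
\end{claim}
\begin{proof}
Since $A$ precedes $B$, we have $2\le k\le K+1$, so $(u,P,k)$ is a triple.

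(a) Let $x$ and $x'$ be the first and last vertices of the span of $X$, and pick $y\in Y$. By \eqref{eq:layer},
\[
\dist(u,y)\le\dist(u,x')+\dist(x',y)\le r+(j-i+1)r=kr.
\]
So the vertex $z$ in the definition of the jump edges exists, and is at or before $y$ on $P$. The bypass follows the span from $x$ to $u$, jumps to $z$, and follows $P$ to $y$.

(b) Let $y'$ and $y$ be the first and last vertices of the span of $Y$, and pick $x\in X$. Now $\dist(x,u)\le\dist(x,y')+\dist(y',u)\le kr$. So the vertex $z'$ exists, and is at or after $x$ on $P$. The bypass follows $P$ from $x$ to $z'$, jumps to $u$, and follows the span to $y$.

\medskip\noindent{\bf Distance approximation.} In both cases the bypass goes from $x\in X$ to $y\in Y$, and consists of two subpaths of chains and at most one jump edge. By \eqref{eq:layer}, its length is at most
\[
r+kr+r=(j-i+4)r<\dist(x,y)+5r.
\]
The whole $st$-walk therefore has length at most $\dist(s,t)+5r$.

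\medskip\noindent{\bf Hopbound.} The bypass has at most $2(h-1)+1\le K(h-1)+1\le b$ hops. The two parts of $R$ that we use contain at most $2b$ covered vertices and, by Claim~\ref{cl:uncovered}, fewer than $b$ uncovered ones. So the walk has at most $4b$ hops, and it contains the required path.
\end{proof}

\subsubsection{Counting Useful Triples}

For each $u\in U_A$, fix one $A$-group whose span contains $u$. Claim~\ref{cl:useful}(a) then gives a useful triple $(u,P,j-i+2)$ for each $u\in U_A$ and each $B$-group $Y$. These triples are distinct: $u$ determines $i$, the last coordinate then determines $j$, and $P$ and $j$ determine $Y$. So there are at least $|U_A|\,g_B$ useful triples. In the same way, Claim~\ref{cl:useful}(b) gives at least $g_A|U_B|$ useful triples. By Claim~\ref{cl:product}, the product of these two numbers is at least $m^2$, so one of them is at least $m$. This proves \eqref{eq:goal}, and with it Lemma~\ref{lem:scale}.\qed

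\subsection{Proof of the Thinning Subroutine}\label{sec:thin}

We prove Lemma~\ref{lem:thin}. The roads of $G\cup F$ will depend on our random choices, so when we analyze a set $I$ we use the roads of the graph built without $I$.

\paragraph{Construction.}
Independently for each $I\in\mathcal I$, form $S_I$ by sampling each vertex of $I$ independently with probability $\min\{1,6\ln n/\sqrt{|I|}\}$. Let $F_I$ consist of all edges of $G^*$ with both ends in $S_I$, and let $F=\bigcup_I F_I$.

\paragraph{Size.}
The expected size of $F_I$ is at most $36|I|\ln^2 n$. Hence $|F|\le72\ln^2 n\sum_I|I|$ with probability at least $1/2$.

\paragraph{Intersection Bound.}
Let $G_I=G\cup\bigcup_{J\ne I}F_J$. This graph is independent of $S_I$. So, conditioned on $G_I$, each of its roads with at least $\sqrt{|I|}$ vertices in $I$ avoids $S_I$ with probability at most $n^{-6}$. There are at most $n^4$ choices of a set $I$ and a road of $G_I$, and $n^{-2}\le1/4$. We can therefore fix an outcome in which the size bound holds and, for every $I$,
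\begin{equation}\label{eq:avoid}
\text{each road of $G_I$ that avoids $S_I$ has fewer than $\sqrt{|I|}$ vertices in $I$.}
\end{equation}

Let $R$ be a road of $G\cup F$ and let $I\in\mathcal I$. Any two vertices of $S_I$ on $R$ are consecutive on $R$, since otherwise an edge of $F_I$ would save hops without adding length. So $R$ has at most two vertices in $S_I$, and deleting them leaves at most two subpaths. Each subpath is a road of $G\cup F$ that avoids $S_I$. It thus uses no edge of $F_I$, and is also a road of $G_I$. By \eqref{eq:avoid}, $R$ has at most $2\sqrt{|I|}+2\le4\sqrt{|I|}$ vertices in $I$.\qed

\subsection{The $\beta>n^{1/3}$ Regime}\label{sec:large}

This is the reduction of \cite{KP22}, with the details supplied for weighted graphs. We may assume $\beta\le n$, as otherwise the empty set is a hopset. Then $1<\beta^{3/2}/n^{1/2}\le\beta$. Let
\[
q=\Big\lceil\frac{\beta^{3/2}}{12\,n^{1/2}}\Big\rceil,\qquad \beta'=\frac{\beta}{q}-2 .
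\]
We have $q=\Theta(\beta^{3/2}/n^{1/2})$ and $q\le\beta/12+1\le\beta/6$. Hence $\beta'\ge4$ and $\beta'=\Theta(\beta/q)$.

By Fact~\ref{fact:hit}, there is a set $V'$ of $O((n/q)\log n)$ vertices that meets every road of $G$ with at least $q$ vertices. Let $G'$ be the graph on $V'$ that has an edge $(u,v)$ of weight $\dist(u,v)$ whenever $u\neq v$ and the road from $u$ to $v$ in $G$ has at most $q$ hops. Along any road of $G$, successive vertices of $V'$ are at most $q$ hops apart. So distances in $G'$ agree with those in $G$. The weights of $G'$ are integers in $[1,nW]$. Let $H$ be the $(\beta',\eps)$-hopset of $G'$ given by \eqref{eq:size}, or the empty set if $|V'|\le1$. Then
\[
|H|=O\Big(\Big(\frac nq\log^4 n+\frac{n^2q\log^3 n}{\eps^2\beta^3}\Big)\log(nW)\Big)
=O\Big(\frac{n^{3/2}\log^4 n\,\log(nW)}{\eps^2\beta^{3/2}}\Big).
\]

Finally, suppose $s$ reaches $t$, and consider their road in $G$. If it avoids $V'$, it has fewer than $q$ hops. Otherwise let $s'$ and $t'$ be its first and last vertices in $V'$, which are fewer than $q$ hops from $s$ and $t$ respectively. Replace the part of the road between them by an $s't'$-path in $G'\cup H$ with at most $\beta'$ hops and length at most $(1+\eps)\dist(s',t')$. Expand each edge of $G'$ into at most $q$ edges of $G$. The result is an $st$-walk in $G\cup H$ with at most $q(\beta'+2)=\beta$ hops and length at most $(1+\eps)\dist(s,t)$. This completes the proof of Theorem~\ref{thm:main}.\qed

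\end{document}
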